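\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
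\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Erfc}{Erfc}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Varadhan-type formulas for the game-theoretic $p$-laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varadhan-type formulas give the exponential decay rate of the solutions of the heat and resolvent problems for the game-theoretic $p$-laplacian. For $1<p<\infty$, we determine the factor in front of the exponential. We find it at every point up to multiplicative constants, and we compute its limit at almost every point. Both results hold in arbitrary domains if $p>N$, and under an exterior corkscrew condition if $p\le N$. The proofs rest on an approximate superposition principle for the $(p-1)$-th powers of solutions.
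\end{abstract}

\maketitle

\section{Introduction}

For $p\in(1,\infty)$, the \emph{game-theoretic $p$-laplacian} is the operator
$$
\Delta_p^G u=\frac1p\,\Delta u+\frac{p-2}{p}\,\frac{\lan\na^2u\,\na u,\na u\ran}{|\na u|^2},
$$
which governs tug-of-war games with noise (see \cite{PS}). It is one-homogeneous but, unless $p=2$, it is not additive, and its solutions have no representation by kernels.

Let $\Om\subset\RR^N$, $N\ge2$, be a possibly unbounded domain with boundary $\Ga\ne\varnothing$. We write $d_\Ga$ for the distance from $\Ga$ and set $p'=p/(p-1)$. We study the viscosity solutions of
\begin{equation}\label{heat}
u_t=\Delta_p^Gu\ \text{ in }\Om\times(0,\infty),\qquad u=0\ \text{ on }\Om\times\{0\},\qquad u=1\ \text{ on }\Ga\times(0,\infty),
\end{equation}
and of
\begin{equation}\label{resolvent}
u^\ve=\ve^2\Delta_p^Gu^\ve\ \text{ in }\Om,\qquad u^\ve=1\ \text{ on }\Ga,
\end{equation}
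when $t$ and $\ve$ are small.

The main result of Berti's thesis \cite{Be}, based on his papers with Magnanini \cite{BM1,BM2}, extends Varadhan's formulas \cite{Va} to these problems. If $\Ga=\pa(\RR^N\setminus\ol\Om)$, then
\begin{equation}\label{varadhan}
4t\log u(x,t)\to-p'\,d_\Ga(x)^2,\qquad \ve\log u^\ve(x)\to-\sqrt{p'}\,d_\Ga(x).
\end{equation}
Rates of convergence are given in \cite[Theorems 3.7 and 3.9]{Be}; in H\"older domains they are $O(t\log t)$ and $O(\ve\log\ve)$. Later work treats Pucci operators \cite{BM3} and, in the linear case, source terms \cite{HMOSY} and boundary data that vanish or change sign \cite{BMM}. The order of these rates cannot be improved (see \cite[Appendix B]{HMOSY}). However, they determine $u$ and $u^\ve$ only up to an unknown power of $t$ or $\ve$, even in smooth domains.

In this paper we identify the missing factor. For $x\in\Om$ and $d=d_\Ga(x)$, we define a length $\la$ and an \emph{amplitude} $\cA(x,\la)$ by
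\begin{align*}
\la&=\frac{2t}{p'd}, & u(x,t)&=\cA(x,\la)\,\Erfc\Bigl(\frac{\sqrt{p'}\,d}{2\sqrt t}\Bigr) &&\text{for problem \eqref{heat}},\\
\la&=\frac{\ve}{\sqrt{p'}}, & u^\ve(x)&=\cA(x,\la)\,e^{-\sqrt{p'}\,d/\ve} &&\text{for problem \eqref{resolvent}},
\end{align*}
where $\Erfc(s)=\frac2{\sqrt\pi}\int_s^\infty e^{-\si^2}d\si$. Every statement about $\cA$ refers to both problems. Formulas \eqref{varadhan} say that $\la\log\cA\to0$, and the rates just quoted say that $\log\cA=O(\log\la)$.

We call $\Om$ \emph{thick} if either $p>N$, with no condition on $\Om$, or $p\le N$ and $\Om$ satisfies an exterior corkscrew condition, locally uniformly on $\Ga$ (see Section \ref{sec:prelim}). Lipschitz domains are thick for every $p$. In Theorem \ref{th:two-sided} we prove that, in a thick domain, $\cA$ lies between two constant multiples of $\cM^{1/(p-1)}$, where
\begin{equation}\label{M}
\cM(x,\la)=\frac{1}{\la\,(\la d)^{\frac{N-1}2}}\int_{\{d_\Ga\le\la\}}e^{-(p-1)\frac{|x-y|-d}{\la}}\,dy .
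\end{equation}
Thus, at every $x\in\Om$, \eqref{varadhan} improves to
\begin{align*}
4t\log u(x,t)&=-p'd^2+2t\log\frac{t}{d^2}+\frac{4t}{p-1}\log\cM\Bigl(x,\frac{2t}{p'd}\Bigr)+O(t),\\
\ve\log u^\ve(x)&=-\sqrt{p'}\,d+\frac{\ve}{p-1}\log\cM\Bigl(x,\frac{\ve}{\sqrt{p'}}\Bigr)+O(\ve).
\end{align*}
The boundary may be fractal, and $x$ may have any set of nearest points. The upper bound holds in every domain. So does the lower bound, with an explicit factor that measures the lack of thickness.

We also obtain exact asymptotics. In Theorem \ref{th:ae} we show that, in a thick domain,
\begin{equation}\label{intro-ae}
\lim_{\la\to0^+}\cA(x,\la)=\det\bigl(I-d_\Ga(x)\,\na^2d_\Ga(x)\bigr)^{\frac1{2(p-1)}}\quad\text{for almost every }x\in\Om.
\end{equation}
If $x$ has a unique nearest point $y_x\in\Ga$ and $\Ga$ is of class $C^1$ near $y_x$, Theorem \ref{th:C1} gives, for small $r>0$,
\begin{equation}\label{intro-C1}
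\cA(x,\la)^{p-1}\sim\Bigl(\frac{p-1}{2\pi\la d}\Bigr)^{\frac{N-1}2}\int_{\Ga\cap B_r(y_x)}e^{-(p-1)\frac{|x-y|-d}{\la}}\,d\cH_{N-1}(y)\quad\text{as }\la\to0^+.
\end{equation}
This includes focal points. For linear diffusions and smooth boundaries, sharp asymptotics of exit probabilities are known in regions where the action is smooth; see Fleming and James \cite{FJ} and Baldi \cite{Ba}. We know of no earlier determination of the amplitude for $p\ne2$ outside the symmetric domains of \cite[Chapter 2]{Be}, nor of \eqref{intro-ae} in rough domains for $p=2$.

The elliptic rates in \cite{Be} change at the threshold $p=N$. The introduction of \cite{Be} conjectures the same behavior for \eqref{heat}, and relates it to the integrability in time of the global solution. Corollary \ref{cor:threshold} confirms this.

Formulas \eqref{M} and \eqref{intro-C1} say that the contributions of different parts of $\Ga$ add up once they are raised to the power $p-1$. One-sided superposition principles for the $p$-laplacian are due to Crandall and Zhang \cite{CZ} and to Lindqvist and Manfredi \cite{LM}. Closer to our approach, Monneau, Roquejoffre and Roussier-Michon \cite{MRR} obtained subsolutions of a quasilinear equation from Hopf--Cole transforms of exponential integrals. We start from a function of that kind, but we need barriers on both sides with a bounded ratio. We build them by grouping the sources according to their direction, at all angular scales, and using a slightly different power at each scale. The resulting recursion and its differentiation by martingales resemble those in the Parisi formula for spin glasses (see \cite{Gu}).

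The paper is organized as follows. Section \ref{sec:prelim} collects what can be obtained from radial barriers. In Section \ref{sec:superposition} we construct the new barriers, and in Section \ref{sec:propagation} we compare them with the solutions. Section \ref{sec:uniform} contains the two-sided estimates, and Section \ref{sec:exact} the exact formulas.

\section{Preliminaries and radial barriers}\label{sec:prelim}

Unless otherwise stated, $1<p<\infty$, and $c,C$ are positive constants that depend only on $N$ and $p$. We set
$$
\be=\frac1{p-1},\qquad n=1+\be(N-1),\qquad F(s,t)=\Erfc\Bigl(\frac{s}{2\sqrt t}\Bigr).
$$

\subsection{Viscosity solutions and scaling}
Let $L=p'\Delta_p^G$ and, for a unit vector $\nu$, let
$$
L_\nu\phi=\be\,\Delta\phi+(1-\be)\lan\na^2\phi\,\nu,\nu\ran .
$$
We call $\nu$ a \emph{direction} of $\phi$ at a point if $\na\phi\in\RR\nu$ there. Thus $L\phi=L_\nu\phi$ where $\na\phi\neq0$, and every $\nu$ is a direction at a critical point. On radial functions, $L\phi=\phi_{rr}+\frac{n-1}r\phi_r$.

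A continuous function $w$ is a \emph{subsolution} of $w_t=Lw$ if, whenever a smooth $\phi$ touches $w$ from above, $\phi_t\le L_\nu\phi$ at the contact point for some direction $\nu$. Supersolutions, and the equation $w=Lw$, are treated likewise. This is the definition by semicontinuous envelopes used in \cite[Chapter 1]{Be}. A smooth function is a \emph{classical} sub- or supersolution if it satisfies the relevant inequality for every direction.

By a solution of \eqref{heat} or \eqref{resolvent} we mean a viscosity solution with values in $[0,1]$ that attains its data continuously, except on $\Ga\times\{0\}$. Our results concern any such solution, and we do not discuss existence. Only the following form of the comparison principle is needed.

\begin{lem}[Comparison]\label{lem:comparison}
Let $U\subset\RR^N\times(t_1,t_2)$ be open and bounded. Let $w$ be a subsolution and $\phi$ a classical supersolution of $w_t=Lw$ in $U$. If $\limsup(w-\phi)\le0$ at each point of $\pa U\cap\{t<t_2\}$, then $w\le\phi$ in $U$.

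The analogous statements hold for supersolutions $w$ and for the equation $w=Lw$.
\end{lem}

\begin{proof}
Otherwise, for some $t_3<t_2$ and small $\eta>0$, the function $w-\phi-\eta/(t_3-t)$ has a positive maximum in $U\cap\{t<t_3\}$. There $\phi_t<L_\nu\phi$ for some direction, a contradiction. In the elliptic case, a positive maximum of $w-\phi$ would give $w\le L_\nu\phi\le\phi$.
\end{proof}

When $w\ge0$ is a supersolution and $\phi\to0$ uniformly as $|x|\to\infty$, the set $U$ may be unbounded, since we can replace $\phi$ by $\phi-\eta$.

For $\la>0$, the \emph{rescaled solutions}
$$
w(z,t)=u(\la z,p'\la^2t),\qquad w(z)=u^{\sqrt{p'}\la}(\la z)
$$
satisfy $w_t=Lw$ and $w=Lw$ in $\la^{-1}\Om$. With $D=d_\Ga(x)/\la$ we have, respectively,
\begin{equation}\label{rescaled}
\cA(x,\la)=\frac{w(x/\la,D/2)}{F(D,D/2)},\qquad \cA(x,\la)=e^D\,w(x/\la).
\end{equation}
We extend $w$ by its maximum value $1$ outside the domain, so that it becomes a supersolution in the whole space. In the elliptic case, $e^tw(z)$ is then a supersolution of the parabolic equation. In the rest of this section, $\Om$ denotes the rescaled domain.

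\subsection{Barriers from above and below}
The next lemma is essentially \cite[Lemma 3.2]{Be}; the proof is the one used in \cite{BM3}. The function $\varphi(r)=\int_0^\pi e^{r\cos s}(\sin s)^{n-2}ds$ gives a classical radial solution of $w=Lw$ in $\RR^N$, and $r^{(n-1)/2}e^{-r}\varphi(r)$ has a positive limit as $r\to\infty$.

\begin{lem}[A barrier from above]\label{lem:above}
If $w$ is a rescaled solution of \eqref{heat} and $B_r(x)\subset\Om$, then
$$
w(x,t)\le C\,(1+r^2/t)^{\frac{n-1}2}e^{-\frac{r^2}{4t}}\quad\text{for }t>0 .
$$
\end{lem}

\begin{proof}
For $k>0$, comparison in $B_r(x)$ gives $w\le e^{k^2t}\varphi(k|\cdot-x|)/\varphi(kr)$. We evaluate this at $(x,t)$ and choose $k=r/(2t)$.
\end{proof}

For $y\in\Ga$ and $r>0$, let $k=k(y,r)$ be the largest number in $[0,1]$ such that $\RR^N\setminus\Om$ contains a closed ball of radius $kr$ with center in $\ol{B_r(y)}$. A point counts as a ball of radius $0$. We set
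$$
\ga(y,r)=\begin{cases}1&\text{if }p>N,\\ 1/\log(e/k)&\text{if }p=N,\\ k^{\frac{N-p}{p-1}}&\text{if }p<N.\end{cases}
$$
We say that $\Om$ is \emph{thick along} $E\subset\Ga$ if $\ga(y,r)\ge\ga_0$ for $y\in E$ and $r\le r_0$, with some $\ga_0,r_0>0$. It is \emph{thick} if it is thick along each compact subset of $\Ga$.

\begin{lem}[Barriers from below]\label{lem:below}
Let $w\ge0$ be a supersolution of $w_t=Lw$ in $\RR^N\times(0,\infty)$ with $w\ge1$ outside $\Om$, and let $y\in\Ga$.
\begin{enumerate}[(i)]
\item For $x\in\RR^N$ and $t\ge1/2$, it holds that
$$
w(x,t)\ge c\,\ga(y,1)\,t^{-\frac n2}\exp\Bigl(-\frac{|x-y|^2}{4t}-\frac{|x-y|^2}{8t^2}\Bigr).
$$
\item If $\ga(y,r)\ge\ga_0>0$ for $r\le1$, then $w(x,t)\ge1-C\bigl(|x-y|/\min\{1,\sqrt t\}\bigr)^\al$, where $C,\al>0$ depend only on $N,p,\ga_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\Phi(r,t)=t^{-n/2}e^{-r^2/(4t)}$ and $H(r,t)=\int_0^t\Phi(r,s)\,ds$ are classical radial solutions for $r>0$. Let $\ol{B_k(z)}$ be the ball that defines $k=k(y,1)$. Since $n-2=\frac{N-p}{p-1}$, we have $H(k,1)\le C/\ga(y,1)$. Note that $H$ is continuous up to $r=0$ if $p>N$. Fix $\ell\ge4$ with $H(\ell-1,1)\le\frac12H(2,\frac14)$.

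Assume that $\ga(y,1)>0$. Let $v\ge0$ be a supersolution in $B_\ell(y)\times(0,1]$ with $v\ge1$ outside $\Om$. Comparison in $\{k<|x-z|<\ell-1\}$ gives $v\ge[H(|x-z|,t)-H(\ell-1,1)]/H(k,1)$ there. Hence
\begin{equation}\label{growth}
v\ge c\,\ga(y,1)\quad\text{on }\ol{B_1(y)}\times[1/4,1].
\end{equation}

(i) By translation in time, $w\ge c\,\ga(y,1)$ on $\ol{B_1(y)}\times[1/4,\infty)$. Since $\Phi(1,\cdot)$ is bounded, comparison gives $w\ge c\,\ga(y,1)\,\Phi(|x-y|,t-\frac14)$ outside $B_1(y)$. It remains to note that $\frac1{4t-1}\le\frac1{4t}+\frac1{8t^2}$ for $t\ge\frac12$.

(ii) For $r\le\min\{1,\sqrt t\}$, let $m(r)$ be the infimum of $w$ on $B_r(y)\times(t-r^2/\ell^2,t]$. If $m(r)<1$, we apply \eqref{growth} to a rescaling of $(w-m(r))/(1-m(r))$ and get $1-m(r/\ell)\le(1-c\ga_0)(1-m(r))$. Iteration gives the claim.
\end{proof}

\begin{lem}[Almost flat boundaries]\label{lem:flat}
Let $w_j$ be rescaled solutions of \eqref{heat} in domains $\Om_j$, and let $T>0$. Let $z_j\to(z',s)$ in the half-space $\{z_N\ge0\}$.
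\begin{enumerate}[(i)]
\item If $s>0$ and each compact subset of $\{z_N>0\}$ lies in $\Om_j$ for large $j$, then $\limsup w_j(z_j,T)\le F(s,T)$.
\item If $w_j\to1$ locally uniformly on $\{z_N=0\}\times(0,\infty)$, then $\liminf w_j(z_j,T)\ge F(s,T)$.
\end{enumerate}
The same holds for \eqref{resolvent}, with $e^{-s}$ in place of $F(s,T)$.
\end{lem}

\begin{proof}
Let $\eta>0$ be small and $M$ large, and set $b=2(n-1)/M$.

(i) Let $r$ be the distance from $(z',M+\eta)$. The function $F(M-r-bt,t)+\eta$ is a classical supersolution for $M/2<r<M$. It exceeds $1$ for $r=M$. By Lemma \ref{lem:above}, it exceeds $w_j$ for $r=M/2$ and $t\le T$, if $M$ and then $j$ are large. Hence $\limsup w_j(z_j,T)\le F(s-\eta-bT,T)+\eta$. In the elliptic case we compare with $\varphi(r)/\varphi(M)$ in $\{r<M\}$.

(ii) Let $r$ be the distance from $(z',-M)$. The function $F(r-M+bt,t)-\eta$ is a classical subsolution in $\{z_N>0\}$. It is at most $1-\eta$, and for $t\le T$ it is negative outside a bounded set. So it lies below $w_j(\cdot,t+\eta)$ for $t\le T$ and large $j$, and $\liminf w_j(z_j,T)\ge F(s+bT,T-\eta)-\eta$. In the elliptic case we use $e^{-(1+b)(r-M)}-\eta$.

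In both cases we let $M\to\infty$ and $\eta\to0$.
\end{proof}

\section{Barriers by superposition}\label{sec:superposition}

Let $\mu\ne0$ be a finite positive measure on a compact set $S$, and let $\de=\dist(\cdot,S)$. For $x\notin S$ we define
$$
h(x)=\int_SG(x-y)\,d\mu(y),\qquad\rho(x)=-\be\log h(x),\qquad\text{where }\ G(z)=\frac{e^{-|z|/\be}}{(2\pi\be|z|)^{\frac{N-1}2}} .
$$
We write $\te=(x-y)/|x-y|$, and $\mu_x$ for the probability measure $h(x)^{-1}G(x-y)\,d\mu(y)$. For a smooth function $v$ and a direction $\nu$ of $v$, we have that
$$
L_\nu e^{-v}-e^{-v}=e^{-v}\,\cR_\nu[v],\qquad\text{where }\ \cR_\nu[v]=|\na v|^2-1-L_\nu v .
$$
The next proposition modifies $e^{-\rho}=h^{1/(p-1)}$ by bounded factors, so as to obtain approximate super- and subsolutions. From now on, the upper sign refers to barriers from above, and $a=1/16$.

\begin{prop}[Superposition]\label{prop:superposition}
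Fix a unit vector $e$. There are functions $\rho^\pm$ and, for $R\ge C$, smooth functions $\rho_R^\pm$ on $\RR^N\setminus S$ with the following properties.
\begin{enumerate}[(i)]
\item $\rho-C\le\rho^+\le\rho\le\rho^-\le\rho+C$ and $|\rho_R^\pm-\rho^\pm|\le CR^{-a}$.
\item On $\{\de\ge R\}$, for every direction $\nu$ of $\rho^\pm_R$,
$$
\pm\cR_\nu[\rho_R^\pm]\le-c\,\bigl|1-|\na\rho_R^\pm|^2\bigr|^{3/2}+CR^{-1-a}.
$$
\item $\rho^\pm(x)-\rho(x)\to0$ as $\int|\te-e|\,d\mu_x\to0$, uniformly in $\mu$ and $x$.
\end{enumerate}
The constants do not depend on $\mu$ or $e$.
\end{prop}

\begin{proof}
It suffices to consider $R=32^m$ with $m>k_0$, where the integer $k_0=k_0(N,p)\ge1$ is chosen in Step 5.

\smallskip
\emph{Step 1: the construction.}
Let $\zeta_0(z)=\prod_je^{-1/(1-z_j^2)}$ in $(-1,1)^N$ and $\zeta_0=0$ elsewhere, and let $\zeta=\zeta_0/\sum_{i\in\ZZ^N}\zeta_0(\cdot-i)$. The integer translates of $\zeta$ sum to $1$, and $\zeta(0)=1$. Also, $|\na\zeta|+|\na^2\zeta|\le C_\al\zeta^{1-\al}$ for each $\al\in(0,1)$.

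For a word $I=(i_1,\dots,i_k)$ with letters in $\ZZ^N$, we set $|I|=k$ and
$$
\chi_I(\te)=\prod_{j=1}^k\zeta\bigl(4^j(\te-e)-i_j\bigr),\qquad \om_I=e+4^{-k}i_k,
$$
with $\chi_\varnothing=1$ and $\om_\varnothing=e$. We keep only the words for which $\chi_I$ does not vanish identically on the unit sphere. The \emph{children} of $I$ are its extensions by one letter. There are at most $M_0=17^N$ of them, and on the sphere their functions $\chi$ sum to $\chi_I$. Moreover,
\begin{equation}\label{chi}
|\te-\om_I|\le C4^{-k}\ \text{ if }\chi_I(\te)>0,\qquad|\na^j\chi_I|\le C_\al4^{jk}\chi_I^{1-\al}\ \text{ for }j=1,2.
\end{equation}

Let $s_*=\frac12\min\{1,\be\}$. For $k\le k_0$, we set $s_k=s_*$ for the upper sign and $s_k=2\max\{1,\be\}$ for the lower sign. For $k>k_0$, we set $s_k=1\mp2^{-k}$. In all cases $s_k\ge s_*$. With $\tau=(32M_0)^{-2m/s_*}$, we define
\begin{align}
f_I(x)&=\int_S\bigl(\chi_I(\te)+\tau\bigr)\,G(x-y)\,d\mu(y)&&\text{if }|I|=m,\notag\\
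f_I&=\Bigl(\sum_{I'\text{ child of }I}f_{I'}^{\,s_k}\Bigr)^{1/s_k}&&\text{if }|I|=k-1<m.\label{recursion}
\end{align}
Finally, we set $\rho_R^\pm=-\be\log f_\varnothing$.

\smallskip
\emph{Step 2: proof of (i) and (iii).}
For nonnegative numbers $q=(q_I)_{|I|=k}$, let $\|q\|_k$ be the value at $\varnothing$ that the recursion \eqref{recursion} produces from them. It is monotone and one-homogeneous in $q$. Take $q_I=\int\chi_I(\te)\,d\mu_x$, and let $\cN_k=\|q\|_k$, so that $\cN_0=1$.

Each $q_I$ is the sum of the values at its children. Hence $\cN_k/\cN_{k-1}$ lies between $1$ and $M_0^{1/s_k-1}$. Therefore $\cN_k$ has a limit $\cN$, and
$$
0\le\pm\log\cN\le C,\qquad|\log\cN-\log\cN_k|\le C2^{-k}.
$$
We set $\rho^\pm=\rho-\be\log\cN$. Since $s_*\le1$ and $s_k/s_*\ge1$, Minkowski's inequality shows that $\|\cdot\|_m^{s_*}$ is subadditive. As $f_\varnothing/h=\|q+\tau\|_m$, we get
$$
0\le(f_\varnothing/h)^{s_*}-\cN_m^{s_*}\le M_0^m\tau^{s_*}\le R^{-2}.
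$$
This proves (i), because $2^{-m}\le R^{-a}$.

For fixed $k$ we have $\chi_{(0,\dots,0)}(e)=1$. So $q_{(0,\dots,0)}\to1$, and hence $\cN_k\to1$, as $\int|\te-e|\,d\mu_x\to0$. This proves (iii).

\smallskip
\emph{Step 3: the derivatives.}
In Steps 3--5 the constants do not depend on $k_0$. Fix $x$ with $\de(x)\ge R$. We choose random words $I_0=\varnothing,I_1,\dots,I_m$, passing from $I_{k-1}$ to a child $I_k$ with probability $(f_{I_k}/f_{I_{k-1}})^{s_k}$. Then we choose $y\in S$ with law $f_{I_m}^{-1}(\chi_{I_m}(\te)+\tau)\,G(x-y)\,d\mu(y)$. We denote by $\EE_k$ the expectation given $I_k$. Let
$$
\phi=-\be\log\bigl[(\chi_{I_m}(\te)+\tau)\,G(x-y)\bigr],\qquad\xi=\na_x\phi,
$$
and consider the martingale increments $X_k=\EE_k\xi-\EE_{k-1}\xi$, for $1\le k\le m$, and $X_{m+1}=\xi-\EE_m\xi$.

If $v=-\frac\be s\log\sum_je^{-sv_j/\be}$, and we average with weights proportional to $e^{-sv_j/\be}$, then $\na v$ is the mean of $\na v_j$. Likewise, $\na^2v$ is the mean of $\na^2v_j$ minus $s/\be$ times the covariance matrix of $\na v_j$. The same is true for integrals. Applying this at each level gives
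$$
\na\rho_R^\pm=\EE\xi,\qquad\na^2\rho_R^\pm=\EE\na^2\phi-\frac1\be\sum_{k=1}^ms_k\,\EE[X_k\otimes X_k]-\frac1\be\,\EE[X_{m+1}\otimes X_{m+1}].
$$
Let $\nu$ be a direction; we may assume that $\EE\xi=|\EE\xi|\,\nu$. Set $Q(X)=|X|^2+(p-2)\lan X,\nu\ran^2$. Since $|\EE\xi|^2=\EE|\xi|^2-\sum_k\EE|X_k|^2$, we obtain that
$$
\cR_\nu[\rho_R^\pm]=\EE\bigl[|\xi|^2-1-L_\nu\phi\bigr]+\sum_{k=1}^m\EE\bigl[s_kQ(X_k)-|X_k|^2\bigr]+(p-2)\,\EE\lan X_{m+1},\nu\ran^2 .
$$
The ratio $Q(X)/|X|^2$ lies between $1$ and $1/\be$. Hence $\pm(s_kQ(X)-|X|^2)\le-\frac12|X|^2$ for $k\le k_0$. For $k>k_0$, we have $s_kQ(X)-|X|^2=(p-2)\lan X,\nu\ran^2\mp2^{-k}Q(X)$. With $W=\sum_{k=1}^m2^{-k}\,\EE|X_k|^2$, the orthogonality of the increments gives
\begin{equation}\label{main-ineq}
\pm\cR_\nu[\rho_R^\pm]\le\EE\bigl||\xi|^2-1-L_\nu\phi\bigr|+|p-2|\,\EE\lan\xi-\EE_{k_0}\xi,\nu\ran^2-cW .
\end{equation}
We shall compare the three terms on the right with $\si^3$, where $\si=(\EE|\xi-\EE\xi|^3)^{1/3}$.

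Set $b=5^m/R$. Then $R^{-1}\le b\le4^{-m}$ and $b^2\le R^{-1-a}$, and each of $64^{-m}$, $2^mR^{-2}$, $4^mR^{-3}$, $R^{-3/2}$ is at most $b^2$. Fix $\al=\al(N,p)$ so small that $\tau^{-\al}\le(5/4)^m$. With $r=|x-y|\ge R$, we have, up to a constant,
$$
\phi=r+\frac{n-1}2\log r-\be\log(\chi_{I_m}(\te)+\tau).
$$
By \eqref{chi}, the last term has gradient $O(b)$ and Hessian $O(b^2)$ in $x$. Its gradient is orthogonal to $\te$. Therefore
\begin{equation}\label{xi}
\xi=\te+O(b),\qquad|\xi|^2=1+\frac{n-1}r+O(b^2),\qquad\na^2\phi=\frac{I-\te\otimes\te}r+O(b^2).
\end{equation}
In particular, $|\EE\xi-\nu|=\bigl||\EE\xi|-1\bigr|\le\EE|\te-\EE\xi|\le\si+Cb$, so that
\begin{equation}\label{theta-nu}
(\EE|\te-\nu|^3)^{1/3}\le2\si+Cb .
\end{equation}
Also, $L_\nu\phi=\bigl[n-1+(1-\be)(1-\lan\te,\nu\ran^2)\bigr]/r+O(b^2)$ by \eqref{xi}. Since $1-\lan\te,\nu\ran^2\le|\te-\nu|^2$ and $\si^2/R\le2^{-m}\si^3+4^mR^{-3}$, we infer that
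\begin{equation}\label{term1}
\EE\bigl||\xi|^2-1-L_\nu\phi\bigr|\le C\si^2/R+Cb^2\le C2^{-m}\si^3+Cb^2 .
\end{equation}

\smallskip
\emph{Step 4: $W$ controls $\si^3$.}
Let $\cB$ be the event $\chi_{I_m}(\te)=0$. Each ratio $f_{I_k}/f_{I_{k-1}}$ is at most $1$, so that $\PP(I_m=I)\le(f_I/f_\varnothing)^{s_*}$. Furthermore,
$$
\PP(\cB\mid I_m=I)\le\min\{1,\tau h/f_I\}\le(\tau h/f_I)^{s_*},\qquad f_\varnothing\ge\max_{|I|=m}f_I\ge M_0^{-m}h .
$$
Summing over $I$ gives $\PP(\cB)\le M_0^{2m}\tau^{s_*}=R^{-2}$.

Let $Z_k=1_\cB+\EE_k1_\cB$, so that $0\le Z_k\le2$ and $\EE Z_k\le2R^{-2}$. By \eqref{chi}, $|\te-\om_{I_k}|\le C(4^{-k}+1_\cB)$. Since $\om_{I_k}$ depends only on $I_k$, this and \eqref{xi} give
\begin{equation}\label{oscillation}
|\te-\EE_k\te|+|\xi-\EE_k\xi|\le C(4^{-k}+Z_k)\quad\text{for }0\le k\le m .
\end{equation}
Thus, for $k\le m$, at each sample point either $|X_k|\le C4^{-k}$ or $|X_k|\le C(Z_{k-1}+Z_k)$. Hence
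$$
\EE|X_k|^3\le C4^{-k}\,\EE|X_k|^2+CR^{-2}\ \text{ for }k\le m,\qquad\EE|X_{m+1}|^3\le C64^{-m}+CR^{-2}.
$$
By H\"older's inequality, $|\sum_{k\le m}X_k|^3\le C\sum_{k\le m}2^k|X_k|^3$. We conclude that
\begin{equation}\label{term3}
\si^3\le CW+Cb^2 .
\end{equation}

\smallskip
\emph{Step 5: proof of (ii).}
Since $\te$ and $\nu$ are unit vectors, $Y=1-\lan\te,\nu\ran$ equals $\frac12|\te-\nu|^2$. Let $Y'=Y-\EE_{k_0}Y$. By \eqref{oscillation}, either $|Y'|\le C4^{-k_0}$ or $|Y'|\le CZ_{k_0}$. It follows that
$$
\EE|Y'|^2\le C2^{-k_0}\,\EE|Y'|^{3/2}+CR^{-2}\le C2^{-k_0}\,\EE|\te-\nu|^3+CR^{-2}.
$$
As $\lan\xi-\EE_{k_0}\xi,\nu\ran=-Y'+O(b)$, from \eqref{theta-nu} we get
\begin{equation}\label{term2}
\EE\lan\xi-\EE_{k_0}\xi,\nu\ran^2\le C2^{-k_0}\si^3+Cb^2 .
\end{equation}
Inserting \eqref{term1}, \eqref{term3} and \eqref{term2} into \eqref{main-ineq} yields
$$
\pm\cR_\nu[\rho_R^\pm]\le-(c-C2^{-k_0})\,\si^3+Cb^2 .
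$$
We fix $k_0$ so that $C2^{-k_0}\le c/2$. Finally, $\bigl|1-|\EE\xi|^2\bigr|\le\si^2+C/R$ by \eqref{xi}. Hence $\bigl|1-|\na\rho_R^\pm|^2\bigr|^{3/2}\le C\si^3+Cb^2$, and (ii) follows.
\end{proof}

\section{Comparison with the new barriers}\label{sec:propagation}

The errors in Proposition \ref{prop:superposition} are summable over dyadic values of $R$. We use this to carry an estimate from a fixed distance from $S$ to all larger distances.

In this section we assume that, for some $\La\ge1$,
\begin{equation}\label{mass}
\La^{-1}\le\mu(B_2(y))\le\La\quad\text{for every }y\in S,
\end{equation}
and the constants may also depend on $\La$. We have $\mu(B_{\de(x)+2}(x))\ge\La^{-1}$, and $\mu(B_r(x))\le Cr^N$ for $r\ge1$. Hence
\begin{equation}\label{rho-delta}
|\rho-\de|\le C\log\de\quad\text{where }\de\ge2,
\end{equation}
and the same holds for $\rho^\pm$ and $\rho^\pm_R$.

Let $O\subset\RR^N\setminus S$ be an open set with $\pa O\subset S$. For the upper sign, we assume that $O$ is bounded and that $w\ge0$ is a subsolution in $O\times(0,\infty)$, or in $O$ in the elliptic case. For the lower sign, we assume that $w\ge0$ is a supersolution there.

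\subsection{The parabolic case}
For $t\ge2$ we set
$$
O_t=\{x\in O:|\de(x)-2t|\le t^{3/4}\},\qquad g(s,t)=-\frac{s^2}{4t}-\frac12\log(\pi t).
$$
The asymptotics of $\Erfc$ give
\begin{equation}\label{F-g}
\log F(s,t)-g(s,t)\to0\quad\text{as }t\to\infty,\text{ uniformly for }|s-2t|\le2t^{3/4}.
\end{equation}

\begin{lem}\label{lem:parabolic}
Suppose that
\begin{equation}\label{gaussian}
\pm\Bigl[\log w(x,t)+\frac{\de(x)^2}{4t}\Bigr]\le\La\log t\quad\text{for }x\in O_t,\ t\ge2 .
\end{equation}
Let $T\ge T_0(N,p,\La)$ and $A\ge0$, and suppose that $\pm[\log w(\cdot,T)-g(\rho,T)]\le A$ on $O_T$.

Then, for $t\ge T$ and $x\in O$ with $|\de(x)-2t|\le1$, it holds that
$$
\pm\Bigl[\log w(x,t)+\rho^\pm(x)-t+\frac12\log(\pi t)\Bigr]\le A+CT^{-a}.
$$
\end{lem}

\begin{proof}
We write $z=s-2t$ and define
$$
\Psi(s,t)=g(s,t)\pm t^{-1-a}z^2\mp C_1t^{-a}\qquad\text{for }|z|\le2t^{3/4}.
$$
For large $t$, the number $k=-\Psi_s=1+O(|z|/t)$ lies in $[\frac12,2]$, and a direct computation gives
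\begin{align*}
\pm(\Psi_t-\Psi_s^2-\Psi_{ss})&=(1-a\mp4t^{-a})\,z^2t^{-2-a}+(aC_1-2)\,t^{-1-a}\\
&\ge\tfrac12z^2t^{-2-a}+(aC_1-2)\,t^{-1-a}.
\end{align*}

Let $R\ge T$ and consider $V=e^{\Psi(\rho_R^\pm,t)}$ for $x\in O_t$ and $R\le t\le2R$. There $\de\ge R$, and $|\rho^\pm_R-2t|\le2t^{3/4}$ by \eqref{rho-delta}. With $P=1-|\na\rho_R^\pm|^2$, we find for every direction $\nu$ that
$$
\frac{V_t-L_\nu V}V=(\Psi_t-\Psi_s^2-\Psi_{ss})+P\,(k^2-k+\Psi_{ss})-k\,\cR_\nu[\rho_R^\pm].
$$
By Proposition \ref{prop:superposition}\,(ii), $\mp k\,\cR_\nu[\rho_R^\pm]\ge c|P|^{3/2}-Ct^{-1-a}$. With the same $c$, Young's inequality gives
$$
|P\,(k^2-k+\Psi_{ss})|\le C|P|\,\frac{|z|+1}t\le c|P|^{3/2}+Cz^2t^{-9/4}+Ct^{-3}.
$$
These constants do not depend on $C_1$, and $a<1/4$. Thus, if $C_1$ and $T_0$ are large, $V$ is a classical supersolution for the upper sign and a classical subsolution for the lower sign.

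On the lateral boundary $|\de-2t|=t^{3/4}$, \eqref{rho-delta} gives $g(\rho_R^\pm,t)=-\de^2/(4t)+O(\log t)$ and $t^{-1-a}z^2\ge\frac14t^{1/2-a}$. So \eqref{gaussian} implies that $\pm(\log w-\log V)\le0$ there, if $T_0$ is large.

Suppose now that $\pm[\log w-\Psi(\rho^\pm,R)]\le A_R$ on $O_R$ at time $R$, with $A_R\ge0$. Exchanging $\rho^\pm$ and $\rho_R^\pm$ changes $\Psi$ by at most $CR^{-a}$. Comparison with a multiple of $V$ then gives
$$
\pm[\log w-\Psi(\rho^\pm,t)]\le A_R+CR^{-a}\quad\text{on }O_t,\text{ for }R\le t\le2R .
$$
Since $\pm\rho^\pm\le\pm\rho$ and $g$ decreases in $s>0$, we can start with $A_T=A+C_1T^{-a}$. Iterating over $R=2^jT$, we obtain the bound $A+CT^{-a}$ for all $t\ge T$. To conclude, note that $g(s,t)=t-s-\frac12\log(\pi t)-z^2/(4t)$, and that $\rho^\pm-2t=O(\log t)$ when $|\de-2t|\le1$.
\end{proof}

\subsection{The elliptic case}

\begin{lem}\label{lem:elliptic}
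Let $T\ge T_0(N,p,\La)$, and suppose that $\pm[\log w+\rho]\le A$ on $O\cap\{\de=2T\}$.

Then, it holds that $\pm[\log w+\rho^\pm]\le A+CT^{-a}$ on $O\cap\{\de\ge2T\}$.
\end{lem}

\begin{proof}
Let $R\ge2T$ and $k=1\mp C_1R^{-1-a}$. We have $\cR_\nu[kv]=k\,\cR_\nu[v]+(k-1)(k|\na v|^2+1)$. Hence, if $C_1$ and $T_0$ are large, $e^{-k\rho_R^\pm}$ is a classical supersolution in $\{\de>R\}$ for the upper sign, and a classical subsolution for the lower sign. It vanishes at infinity, and $|k\rho_R^\pm-\rho^\pm|\le CR^{-a}$ where $R\le\de\le2R$.

By comparison in $O\cap\{\de>R\}$, a bound $\pm[\log w+\rho^\pm]\le A_R$ on $O\cap\{\de=R\}$ thus implies the bound $A_R+CR^{-a}$ on $O\cap\{R\le\de\le2R\}$. We start with $A_{2T}=A$ and iterate.
\end{proof}

\section{Two-sided Varadhan-type estimates}\label{sec:uniform}

The set $\{d_\Ga\le\la\}$ contains the ball of radius $\la$ centered at a point of $\Ga$ nearest to $x$, and it does not meet $B_{d-\la}(x)$. Hence the function in \eqref{M} satisfies
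\begin{equation}\label{M-bounds}
c\,(\la/d)^{\frac{N-1}2}\le\cM(x,\la)\le C\,(d/\la)^{\frac{N-1}2}\quad\text{for }0<\la\le d .
\end{equation}

\begin{thm}\label{th:two-sided}
Set $1<p<\infty$. Let $\Om\subset\RR^N$ be any domain with $\Ga\ne\varnothing$. Let $x\in\Om$ and $0<\la\le d=d_\Ga(x)$, and set $\ga=\inf\{\ga(y,\la):y\in\Ga,\ |x-y|\le2d\}$.

Then, for both \eqref{heat} and \eqref{resolvent}, it holds that
\begin{equation}\label{two-sided}
c\,\ga\,\cM(x,\la)^{\frac1{p-1}}\le\cA(x,\la)\le C\,\cM(x,\la)^{\frac1{p-1}},
\end{equation}
where $c,C>0$ depend only on $N$ and $p$. In particular, $\ga=1$ if $p>N$.
\end{thm}

\begin{proof}
We rescale so that $\la=1$ and $d=D$, and use \eqref{rescaled}. In the elliptic case, Lemma \ref{lem:below} is always applied to $e^tw$. For $D\le D_0(N,p)$, the claim follows from \eqref{M-bounds}, from $w\le1$ and from Lemma \ref{lem:below}\,(i). So we may assume that $D$ is large.

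For the upper bound, we take
$$
\Om'=\Om\cap B_{2D}(x),\qquad S=\{\dist(\cdot,\pa\Om')\le1\},\qquad O=\Om'\setminus S .
$$
For the lower bound we may assume that $\ga>0$. We replace $w$ by $w/\ga$ and take
$$
S=\{\dist(\cdot,\Ga\cap\ol{B_{2D}(x)})\le1\},\qquad O=\RR^N\setminus S .
$$
In both cases $\mu$ is the Lebesgue measure on $S$, and $\de(x)=D-1$. Condition \eqref{mass} holds with $\La=\La(N,p)$, and so does \eqref{gaussian}, by Lemmas \ref{lem:above} and \ref{lem:below}\,(i). The remaining assumption of Lemma \ref{lem:parabolic} or \ref{lem:elliptic} holds with $T=T_0$ and $A=C$. This follows from \eqref{rho-delta}, together with $w\le1$ for the upper bound and Lemma \ref{lem:below}\,(i) for the lower bound.

We apply those lemmas at $x$, with $t=D/2$. By \eqref{F-g} and $|\rho^\pm-\rho|\le C$, we obtain, respectively,
$$
\cA\le C\,e^{D}h(x)^\be\qquad\text{and}\qquad\cA\ge c\,\ga\,e^{D}h(x)^\be .
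$$

Both sets $S$ coincide with $\{d_\Ga\le1\}$ in $B_{2D-1}(x)$. On this common part, $|x-y|$ is comparable to $D$, and the integral of $e^{-|x-y|/\be}$ is at least $c\,e^{-D/\be}$. The integral of the same function outside $B_{2D-1}(x)$ is at most $CD^{N-1}e^{-2D/\be}$. Hence $h(x)$ is comparable to $e^{-D/\be}\cM(x,1)$ in both cases, and \eqref{two-sided} follows.
\end{proof}

\begin{rem}
By \eqref{M-bounds} and \eqref{two-sided}, in a thick domain $|\log\cA|\le\frac{N-1}{2(p-1)}\log(d/\la)+O(1)$. The coefficient is attained with both signs: at the center of a ball, and on the axis outside a convex circular cone. The factor $\ga$ in \eqref{two-sided} cannot be improved either. Indeed, the explicit solution of \eqref{resolvent} outside a ball of radius $k\la\le\la$ (see \cite[Section 2.3]{Be}) has amplitude comparable to $\ga\,\cM^{1/(p-1)}$.
\end{rem}

The conjectured threshold needs only the radial barriers of Section \ref{sec:prelim}. Recall from \cite[Section 3.4]{Be} that $\Om$ is of class $C^{0,\om}$ if, in balls of a fixed radius centered on $\Ga$, it is the subgraph of a function with modulus of continuity $\om$. The distance of the point $(0,t)$ from the graph of $\om$ is denoted by $\psi_\om(t)$, so that $\psi_\om(t)\le t$.

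\begin{cor}[The threshold $p=N$]\label{cor:threshold}
Let $u$ be a solution of \eqref{heat}. If $p\le N$, assume that $\Om$ is of class $C^{0,\om}$.

Then, as $t\to0^+$, uniformly on the subsets of $\ol\Om$ where $d_\Ga$ is bounded,
$$
4t\log u(x,t)+p'd_\Ga(x)^2=\begin{cases}O(t\log t)&\text{if }p>N,\\ O(t\log t)+O\bigl(t\log|\log\psi_\om(t)|\bigr)&\text{if }p=N,\\ O\bigl(t\log\psi_\om(t)\bigr)&\text{if }p<N.\end{cases}
$$
\end{cor}

\begin{proof}
We rescale with $\la=t$, so that the distance becomes $d_\Ga(x)/t$ and the time becomes $1/(p't)$. If $y\in\Ga$ is nearest to $x$, Lemmas \ref{lem:above} and \ref{lem:below}\,(i) give, for small $t$,
$$
\log\ga(y,t)-C|\log t|\le\log u(x,t)+\frac{p'd_\Ga(x)^2}{4t}\le C|\log t| .
$$
In a domain of class $C^{0,\om}$, the point at height $t$ above $y$ is the center of an exterior ball of radius $\psi_\om(t)$. Hence $k(y,t)\ge\psi_\om(t)/t$, and the claim follows.
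\end{proof}

The third line is \cite[Theorem 3.7]{Be}, where that rate is obtained for all $p$. The term $t\log t$ is present even in a half-space.

\begin{rem}
For $p=\infty$, that is $\be=0$ and $p'=1$, radial barriers suffice, and $1\le\cA\le2$ in every domain. For \eqref{heat}, one compares from below with $F(|\cdot-y|+\eta,t)$, $y\in\Ga$. From above, one compares with $F(d'-r,t)+F(d'+r,t)$, where $r=|\cdot-x|<d'<d$. For \eqref{resolvent}, one uses $e^{-|\cdot-y|/\ve}$ and $\cosh(r/\ve)/\cosh(d/\ve)$, as in \cite{Be}.
\end{rem}

\section{Exact asymptotic formulas}\label{sec:exact}

In this section, $x\in\Om$ has a unique nearest point $y_x\in\Ga$. We set $d=d_\Ga(x)$ and $e=(x-y_x)/d$. For a subset $E$ of a hypersurface, we define
$$
\cI(E,\la)=(2\pi\be\la d)^{-\frac{N-1}2}\int_Ee^{-\frac{|x-y|-d}{\be\la}}\,d\cH_{N-1}(y).
$$

\begin{lem}[Sharp one-sided bounds]\label{lem:one-sided}
\
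\begin{enumerate}[(i)]
\item Let $\Om'$ be a bounded $C^1$ domain with $B_d(x)\subset\Om'\subset\Om$ and $\pa\Om'\cap\ol{B_d(x)}=\{y_x\}$. Then
$$
\limsup_{\la\to0^+}\cA(x,\la)\,\cI(\pa\Om',\la)^{-\be}\le1 .
$$
\item Let $\Om$ be thick along $\Ga\cap B_{2r}(y_x)$, and let $\Sigma$ be the graph of a compactly supported $C^1$ function over a hyperplane. Let $S_\la\subset B_r(y_x)$ be compact sets containing $y_x$, each a union of sets $\Sigma\cap\ol{B_\la(y)}$ with $y\in\Sigma$. Suppose that, for every $M>0$,
\begin{equation}\label{dense}
\sup\{d_\Ga(y):y\in\Sigma,\ \dist(y,S_\la)\le M\la\}=o(\la)\quad\text{as }\la\to0^+ .
\end{equation}
Then
$$
\liminf_{\la\to0^+}\cA(x,\la)\,\cI(S_\la,\la)^{-\be}\ge1 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
The upper sign refers to (i), where we set $\Sigma=S_\la=\pa\Om'$, and the lower sign to (ii). Let $w$ be the rescaled solution, and let $\mu$ be the surface measure on $S=\la^{-1}S_\la$. We take $O=\la^{-1}\Om'$ in (i) and $O=\RR^N\setminus S$ in (ii).

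Let $\la$ be small. In (ii), each point of $S_\la$ is within $\la$ of $\Ga\cap B_{2r}(y_x)$, by \eqref{dense}. Hence, in both cases, $|\de(x/\la)-D|\le1$. Moreover, \eqref{mass} holds with $\La$ independent of $\la$, and so does \eqref{gaussian}, by Lemmas \ref{lem:above} and \ref{lem:below}\,(i).

We write the proof for \eqref{heat}. For \eqref{resolvent}, one replaces $F(s,T)$, $g(s,T)$ and Lemma \ref{lem:parabolic} by $e^{-s}$, $-s$ and Lemma \ref{lem:elliptic}.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{start}
\limsup_{T\to\infty}\ \limsup_{\la\to0^+}\ \sup_{O_T}\,\pm[\log w(\cdot,T)-g(\rho,T)]\le0 .
\end{equation}
Fix a large $T$, and take $\la_j\to0$ and points $z_j$ in the corresponding sets $O_T$. We move the origin to a point of $S$ nearest to $z_j$. We rotate so that $\{z_N=0\}$ is tangent there to $\la_j^{-1}\Sigma$ and $z_j\in\{z_N\ge0\}$. Along a subsequence, $z_j\to(z',s)$ and $\rho(z_j)\to\bar\rho$, where $|\bar\rho-2T|\le T^{3/4}+C\log T$ by \eqref{rho-delta}.

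The surfaces $\la_j^{-1}\Sigma$ converge locally in $C^1$ to $\{z_N=0\}$. In (i), $z_j$ lies on the inner normal, so that $s\ge T$ and Lemma \ref{lem:flat}\,(i) applies. In (ii), Lemma \ref{lem:flat}\,(ii) applies, thanks to \eqref{dense} and Lemma \ref{lem:below}\,(ii). Thus
\begin{equation}\label{blow-up}
\limsup_{j\to\infty}\,\pm[\log w(z_j,T)-\log F(s,T)]\le0 .
\end{equation}

By Laplace's method,
$$
\rho_0(s)=-\be\log\int_{\RR^{N-1}}G(y',s)\,dy'=s+o(1)\quad\text{as }s\to\infty .
$$
The tails of the integrals $h(z_j)$ are uniformly small, by \eqref{mass}. Hence, if $s\ge T$, we have $\bar\rho=\rho_0(s)$ in (i). In (ii) we have $\bar\rho\ge\rho_0(s)$, because $S$ is a subset of $\la_j^{-1}\Sigma$. The case $s<T$ occurs only in (ii), and then $\bar\rho\ge s$. So in all cases $\pm(\bar\rho-s)\le\eta_T$, where $\eta_T\to0$ as $T\to\infty$. Since $F$ decreases in $s$, \eqref{F-g} gives
$$
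\pm\log F(s,T)\le\pm\log F(\bar\rho\mp\eta_T,T)=\pm g(\bar\rho,T)+o(1)\quad\text{as }T\to\infty .
$$
Together with \eqref{blow-up}, this proves \eqref{start}.

\smallskip
\emph{Step 2.} We apply Lemma \ref{lem:parabolic} at $(x/\la,D/2)$, and let first $\la\to0^+$ and then $T\to\infty$. By \eqref{rescaled}, \eqref{F-g} and \eqref{start},
\begin{equation}\label{almost}
\limsup_{\la\to0^+}\,\pm[\log\cA(x,\la)-D+\rho^\pm(x/\la)]\le0 .
\end{equation}
The integral of $e^{-(|x-y|-d)/(\be\la)}$ over $S_\la\cap B_{2\la}(y_x)$ is at least a constant times $\la^{N-1}$. Outside any fixed neighborhood of $y_x$, the function $|x-y|-d$ has a positive lower bound on $S_\la$ for small $\la$, since the nearest point is unique. So the integral $\cI(S_\la,\la)$ concentrates at $y_x$.

This has two consequences. First, $e^{D-\rho(x/\la)}\sim\cI(S_\la,\la)^\be$. Second, $\int|\te-e|\,d\mu_{x/\la}\to0$, so that $\rho^\pm(x/\la)-\rho(x/\la)\to0$ by Proposition \ref{prop:superposition}\,(iii). The lemma now follows from \eqref{almost}.
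\end{proof}

\begin{thm}\label{th:C1}
Set $1<p<\infty$. Let $x\in\Om$ have a unique nearest point $y_x\in\Ga$, and suppose that $\Om$ is of class $C^1$ near $y_x$.

Then, for both \eqref{heat} and \eqref{resolvent} and every small $r>0$, it holds that
$$
\cA(x,\la)\sim\cI\bigl(\Ga\cap B_r(y_x),\la\bigr)^{\frac1{p-1}}\quad\text{as }\la\to0^+ .
$$
If $\Ga$ is of class $C^2$ near $y_x$, with principal curvatures $\kappa_j(y_x)<1/d$ with respect to the inner normal, then
$$
\lim_{\la\to0^+}\cA(x,\la)=\prod_{j=1}^{N-1}\bigl[1-d\,\kappa_j(y_x)\bigr]^{-\frac1{2(p-1)}} .
$$
\end{thm}

\begin{proof}
Near $y_x$, $\Ga$ is a radial graph $\{x+f(\vartheta)\vartheta\}$ over the unit sphere. The function $f$ is of class $C^1$, and $f>d$ except at $\vartheta=-e$. Take a cutoff $\chi$ with small support, equal to $1$ near $-e$. For small $\eta>0$, the radial graph of $\chi f+(1-\chi)(d+\eta)$ bounds a domain $\Om'$ as in Lemma \ref{lem:one-sided}\,(i), and $\pa\Om'=\Ga$ near $y_x$.

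In Lemma \ref{lem:one-sided}\,(ii) we take a graph $\Sigma$ that coincides with $\Ga$ in $B_{2r}(y_x)$. We let $S_\la$ consist of the points of $\Sigma$ within $\la$ of $\Sigma\cap\ol{B_{r/2}(y_x)}$.

The integrals $\cI$ over $\pa\Om'$, $S_\la$ and $\Ga\cap B_r(y_x)$ all concentrate at $y_x$, so they are asymptotically equivalent. This proves the first formula. The second follows by Laplace's method, since $|x-y|-d=\sum_j(1-d\kappa_j)v_j^2/(2d)+o(|v|^2)$ in principal coordinates $v$ on $\Ga$.
\end{proof}

\begin{rem}
Let $\Om=\{x_2>x_1^2/2\}\subset\RR^2$. At the focal point $x=(0,1)$ we have $|x-y|-1\sim y_1^4/8$ on $\Ga$, so $\cA$ is asymptotic to a constant times $\la^{-1/(4p-4)}$.

For $p\ne2$, the formula does not extend to points with several nearest points. In the middle of a slab, the solution of \eqref{resolvent} has $\cA\to2$, whereas $\cI(\Ga,\la)^{1/(p-1)}\to2^{1/(p-1)}$. At such points Theorem \ref{th:two-sided} gives the order of $\cA$, but we do not determine the constant.
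\end{rem}

We finally remove all smoothness assumptions. We use two classical results.
\begin{enumerate}[(a)]
\item At almost every point, a convex function $f$ has a second-order Taylor expansion, and $\na f$ is differentiable relative to its domain, with the same matrix $\na^2f$ (Alexandrov's theorem, see \cite[Theorem 14.25]{Vi}).
\item A map that is approximately differentiable almost everywhere agrees with a $C^1$ map outside a set of arbitrarily small measure (see \cite[Theorem 3.1.16]{Fe}).
\end{enumerate}
We apply them to the convex function
$$
f(x)=\tfrac12\bigl(|x|^2-d_\Ga(x)^2\bigr)=\max_{y\in\Ga}\bigl(\lan x,y\ran-\tfrac12|y|^2\bigr).
$$
In particular, $\na^2d_\Ga$ is defined almost everywhere in $\Om$.

\begin{thm}\label{th:ae}
Set $1<p<\infty$. Let $\Om$ be any domain with $\Ga\neq\varnothing$ if $p>N$, and a thick domain if $p\le N$.

Then, for almost every $x\in\Om$, it holds that
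$$
\lim_{t\to0^+}\frac{u(x,t)}{\Erfc\bigl(\sqrt{p'}\,d_\Ga(x)/(2\sqrt t)\bigr)}=\lim_{\ve\to0^+}e^{\frac{\sqrt{p'}d_\Ga(x)}\ve}u^\ve(x)=\det\bigl(I-d_\Ga(x)\na^2d_\Ga(x)\bigr)^{\frac1{2(p-1)}} .
$$
\end{thm}

\begin{proof}
Let $x\in\Om$ be a point as in (a). Its nearest point is unique, and $y_x=\na f(x)$. The matrix $\na^2f(x)=I-d\,\na^2d_\Ga(x)-e\otimes e$ is nonnegative. It annihilates $e$, because $f$ is affine on the segment from $y_x$ to $x$. Let $J$ be its restriction to $e^\perp$, so that $\det J=\det(I-d\,\na^2d_\Ga(x))$.

For $y\in\Ga$, the inequality $f(x+z)\ge\lan x+z,y\ran-\frac12|y|^2$ reads as
\begin{equation}\label{legendre}
|x-y|^2-d^2\ge2\lan z,y-y_x\ran-\lan\na^2f(x)z,z\ran+o(|z|^2),
\end{equation}
with equality if $y=\na f(x+z)$. We denote by $v$ the projection of $y-y_x$ on $e^\perp$.

\smallskip
\emph{The upper bound.} Let $\eta>0$, and choose $z=(J+\eta I)^{-1}v$ in \eqref{legendre}. We find that, near $y_x$, $\Ga$ does not meet the set
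$$
\bigl\{y:|x-y|^2-d^2<\lan(J+\eta I)^{-1}v,v\ran\bigr\}.
$$
Near $y_x$, this set is bounded by a smooth hypersurface that touches $\ol{B_d(x)}$ only at $y_x$. Since it contains $B_d(x)$, it lies in $\Om$ near $y_x$. As in the proof of Theorem \ref{th:C1}, we complete a piece of that hypersurface to the boundary of a domain $\Om'$ as in Lemma \ref{lem:one-sided}\,(i). By Laplace's method, $\cI(\pa\Om',\la)\to\det(J+\eta I)^{1/2}$. Letting $\eta\to0$ gives $\limsup\cA\le(\det J)^{\be/2}$.

\smallskip
\emph{The lower bound.} We may assume that $\det J>0$. By (b), almost all of $\Om$ is covered by countably many compact sets $K$, on each of which $\na f$ exists and agrees with a $C^1$ map $\Theta$. By the theorems of Fubini and Lebesgue, almost every $x\in K$ is a point of $(N-1)$-dimensional density $1$ of $K\cap\Pi$, for each of the $N$ coordinate hyperplanes $\Pi$ through $x$. We fix such a point, and a hyperplane $\Pi$ that is not parallel to $e$.

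The differential of $\Theta|_\Pi$ at $x$ is the restriction of $\na^2f(x)$, which is an isomorphism onto $e^\perp$. Hence $\Theta$ maps a neighborhood of $x$ in $\Pi$ diffeomorphically onto a piece of a $C^1$ graph $\Sigma$, whose tangent space at $y_x$ is $e^\perp$. We extend $\Sigma$ as required in Lemma \ref{lem:one-sided}\,(ii). The points of $K$ in that neighborhood are mapped onto a set $E\subset\Sigma\cap\Ga$ that has density $1$ in $\Sigma$ at $y_x$. By the equality case of \eqref{legendre},
\begin{equation}\label{on-E}
|x-y|-d=\frac{\lan J^{-1}v,v\ran}{2d}+o(|v|^2)\quad\text{as }E\ni y\to y_x .
\end{equation}

For $M\ge1$, consider the compact set
$$
E_{M,\la}=\bigl\{y\in\Sigma:\ |y-y_x|\le M\sqrt\la,\ \ d_\Ga\le\la/M\text{ on }\Sigma\cap B_{M\la}(y)\bigr\}.
$$
If $y\in\Sigma$ violates the second condition, then $\cH_{N-1}(B_{2M\la}(y)\cap\Sigma\setminus E)\ge c_M\la^{N-1}$. Hence $y_x\in E_{M,\la}$ for small $\la$. Moreover, by Fubini's theorem,
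$$
\cH_{N-1}\bigl(B_{M\sqrt\la}(y_x)\cap\Sigma\setminus E_{M,\la}\bigr)\le C_M\,\cH_{N-1}\bigl(B_{3M\sqrt\la}(y_x)\cap\Sigma\setminus E\bigr)=o\bigl(\la^{\frac{N-1}2}\bigr).
$$
Thus \eqref{on-E} and the change of variable $v\mapsto\sqrt\la\,v$ give
$$
\lim_{\la\to0^+}\cI(E\cap E_{M,\la},\la)=(2\pi\be d)^{-\frac{N-1}2}\int_{|v|<M}e^{-\frac{\lan J^{-1}v,v\ran}{2\be d}}\,dv,
$$
and the right-hand side tends to $(\det J)^{1/2}$ as $M\to\infty$.

We now let $M=M(\la)\to\infty$ so slowly that $M\sqrt\la\to0$, $y_x\in E_{M,\la}$ and $\liminf\cI(E_{M,\la},\la)\ge(\det J)^{1/2}$. The sets $S_\la=\{y\in\Sigma:\dist(y,E_{M(\la),\la})\le\la\}$ satisfy \eqref{dense}. Lemma \ref{lem:one-sided}\,(ii) then gives $\liminf\cA\ge(\det J)^{\be/2}$.
\end{proof}

\end{document}
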